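\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cube}{\{\pm1\}}
\newcommand{\wh}{\widehat}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\YES}{\textbf{YES}}
\newcommand{\NO}{\textbf{NO}}
\newcommand{\DIHP}{\textbf{DIHP}}

\title{A Short Proof of the Linear Space Lower Bound\\ for Approximating MAX-CUT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A streaming algorithm can estimate the MAX-CUT value of an $n$-vertex graph within a factor of $2$ by counting edges. Kapralov and Krachun proved that every better constant factor requires $\Omega(n)$ bits of memory in one pass. Their proof, like its later extensions, controls the $\ell_1$ norm of a Fourier transform one level at a time.

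We give a short second moment proof of their theorem. It follows a single quantity, the expected noise stability of the likelihood ratio of the communication transcript. One application of hypercontractivity and one union bound give a recursion for this quantity, and the recursion is solved in a few lines. The proof shows that a $(2-\eps)$-approximation needs $n/2^{O(1/\eps^2)}$ bits, even on simple graphs. This implies the original bound and matches the later one of Kallaugher and Parekh.
\end{abstract}

\section{Introduction}

The MAX-CUT value $\OPT(G)$ of a graph $G$ is the largest number of edges that join the two sides of a partition of its vertices. We study algorithms that read the edges of a graph on $[n]=\{1,\dots,n\}$ once, in an arbitrary order, and then estimate this value. Such an algorithm is a \emph{$c$-approximation} if on every stream its output lies in $[\OPT(G)/c,\OPT(G)]$ with probability at least $2/3$.

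Half the number of edges is a $2$-approximation and takes $O(\log n)$ bits to compute. With $\tilde O(n)$ bits, a cut sparsifier gives any fixed factor above $1$~\cite{AG09}. After the lower bounds of~\cite{KoK15,KKS15,KKSV17}, Kapralov and Krachun~\cite{KK19} showed that no constant factor below $2$ is possible in sublinear space. We give a new proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $\eps\in(0,1)$ and $n\ge2$, every randomized single-pass $(2-\eps)$-approximation for MAX-CUT on simple $n$-vertex graphs uses at least $n/2^{C/\eps^2}$ bits of space.
\end{theorem}

The bound in~\cite[Theorem 1.1]{KK19} is $n/(1/\eps)^{O(1/\eps^2)}$ for $\eps<99/100$. It follows from Theorem~\ref{thm:main}, since $2\le(1/\eps)^{70}$ in that range. The sharper dependence on $\eps$ was first obtained by Kallaugher and Parekh~\cite{KP22}. Our contribution is the proof.

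We analyze the same communication game as~\cite{KK19}, in which the players must detect a hidden bipartition. The analysis there follows the posterior distribution of the bipartition. It bounds the Fourier $\ell_1$ mass at every level, and estimates how mass moves between three ranges of levels. It also needs a sequence of good events to control the normalization of the posterior, and a final hybrid argument.

We use none of these steps. We take all expectations under the distribution with \emph{no} hidden bipartition, and work with squares of Fourier coefficients. The key observation is that hypercontractivity controls the product of a message with an \emph{arbitrary} function, once we average over the message (Lemma~\ref{lm:message}). This lets $\ell_2$ bounds pass from one player to the next. The only outside results we need are the hypercontractive inequality on the cube and Hoeffding's inequality.

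\medskip\noindent
\textbf{Related work:}
The use of hypercontractivity to bound what a message says about parities along a random matching goes back to Gavinsky et al.~\cite{GKKRW07}. It underlies the polynomial space lower bounds for MAX-CUT in~\cite{KoK15,KKS15}. The implicit hidden partition game comes from~\cite{KKSV17}, where it gave a linear bound for some factor above~$1$.

The $\ell_1$ method of~\cite{KK19} has been extended to other constraint satisfaction problems by Chou et al.~\cite{CGSVV22} and by Singer, Tulsiani and Velusamy~\cite{STV26}, who also simplify it. Fei, Minzer and Wang~\cite{FMW26} extend it to several passes. The closest work to ours is the quantum lower bound of~\cite{KP22}, which also views the law of a message as a function of the hidden bipartition. All four papers prove more general theorems than Theorem~\ref{thm:main}, and all keep the level-by-level $\ell_1$ induction. We know of no earlier proof of the theorem that avoids it.

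From~\cite{KK19} we borrow the hard distribution, the reduction, the use of the convolution theorem, and the division of matching edges into internal, boundary and external ones. Discarding repeated edges to obtain a simple graph is from~\cite{KP22}. Bounding the second moment of a likelihood ratio is a standard method for planted problems; see~\cite{KWB19}.

\paragraph{Organization.}
Section~\ref{sec:comm} states the communication bound and derives Theorem~\ref{thm:main} from it. Section~\ref{sec:prelim} collects basic facts, Section~\ref{sec:setup} defines the potential function, and Section~\ref{sec:overview} motivates it. Section~\ref{sec:proof} proves the communication bound from a one-step lemma, which is proved in Section~\ref{sec:step}.

\section{The communication problem and the hard instances}\label{sec:comm}

For a matching $M$ on $[n]$ and $x\in\cube^n$, let $Mx\in\cube^M$ be the vector whose entry at the edge $\{u,v\}$ is $x_ux_v$.

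\paragraph{The Distributional Implicit Hidden Partition problem (\DIHP).}
In $\DIHP(n,m,T)$, the matchings $M_1,\dots,M_T$ are independent and uniform among the $m$-edge matchings on $[n]$. Each has a vector of labels $y_t\in\cube^{M_t}$, drawn in one of two ways.
\begin{description}
\item[YES] A uniform $X\in\cube^n$ is drawn independently of the matchings, and $y_t=M_tX$ for all $t$.
\item[NO] All labels are independent uniform signs.
\end{description}
There are $T$ players, who speak once each, in order. The \emph{transcript} after $t$ rounds is $\pi_t=(M_1,\sigma_1,\dots,M_t,\sigma_t)$. Player $t$ sees $\pi_{t-1}$, $M_t$ and $y_t$, may toss private coins, and posts a message $\sigma_t\in\{0,1\}^s$. The protocol accepts or rejects as a function of $\pi_T$. Its \emph{advantage} is its acceptance probability in the \YES\ case minus that in the \NO\ case.

\begin{theorem}\label{thm:comm}
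Let $n,m,T,s$ be positive integers with $m\le n/100$ and $2s\cdot16^T\le n$. Every protocol for $\DIHP(n,m,T)$ with $s$-bit messages has advantage at most
\[
4^T\sqrt{s/n}+2T\cdot2^{-s}.
\]
\end{theorem}

\begin{remark}
Messages can be padded, so for large $n$ an advantage of $1/3$ requires $s>n/16^{T+2}$. This also recovers the communication bound of~\cite[Theorem 2.1]{KK19}.
\end{remark}

\paragraph{Reduction from \DIHP\ to MAX-CUT.}
Given $\eps\in(0,1)$, set
\[
\gamma=\eps/24,\qquad T=\lceil100/\gamma^2\rceil,\qquad m=\lfloor n/100\rfloor.
\]
Player $t$ contributes the edges of $M_t$ that have label $-1$ and lie in no earlier matching. Together these edges form a simple graph $G$.

We use Hoeffding's inequality~\cite{Hoe63} in the following form. If each of the $0/1$ variables $Z_1,\dots,Z_N$ equals $1$ with conditional probability at most $p$ given the earlier ones, then their sum is dominated by a binomial variable, and $\Pr[\sum_iZ_i\ge(p+\gamma)N]\le e^{-2\gamma^2N}$.

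\begin{lemma}\label{lm:gap}
Let $n\ge2^T$. Then $\OPT(G)\ge(\frac12-2\gamma)mT$ in the \YES\ case and $\OPT(G)\le(\frac14+2\gamma)mT$ in the \NO\ case, each with probability at least $19/20$.
\end{lemma}

\begin{proof}
Since $m\ge n/200$, we have $2\gamma^2m\ge n/T$.

In the \YES\ case $X$ cuts every edge of $G$, so it suffices to count edges. Each vector $M_tX$ is uniform. Hence, except with probability $Te^{-2\gamma^2m}$, every matching has at least $(\frac12-\gamma)m$ labels equal to $-1$. The expected number of edges discarded as repeats is at most $\binom T2m^2/\binom n2\le T^2$. By Markov's inequality this number exceeds $\gamma mT$ with probability at most $T/(\gamma m)$. The two failure probabilities add up to at most $3T^2/n\le1/20$.

In the \NO\ case, fix a cut and expose the $mT$ labelled edges one by one. Each edge is a uniform pair from some set of $v\ge n-2m$ vertices. It crosses the cut and has label $-1$ with conditional probability at most
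\[
\frac12\cdot\frac{v^2/4}{\binom v2}\le\frac14+\frac1n\le\frac14+\gamma.
\]
A union bound over cuts gives failure probability at most $2^ne^{-2\gamma^2mT}\le(2/e)^n\le1/20$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $n/16^{2T+2}$ bits are needed. One bit is needed just to tell an edge from the empty graph, so assume $n\ge16^{2T+2}$. Let $s=\lfloor n/16^{T+2}\rfloor\ge16^T$, and suppose that some $(2-\eps)$-approximation uses at most $s$ bits.

The players run it on $G$: each resumes from the last posted memory state, inserts their own edges, and posts the new state. They accept if the final estimate exceeds $(\frac14+2\gamma)mT$. We have $(2-\eps)(\frac14+2\gamma)<\frac12-2\gamma$, so by Lemma~\ref{lm:gap} the advantage is at least $(\frac23-\frac1{20})-(\frac13+\frac1{20})>\frac15$. By averaging, this remains true for some fixing of the algorithm's coins. But Theorem~\ref{thm:comm} bounds the advantage by $\frac1{16}+2T\cdot2^{-s}<\frac18$, a contradiction.
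\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Fourier analysis and noise stability}

Expectations over a cube are uniform. Every $g:\cube^I\to\mathbb R$ has an expansion $g=\sum_{S\subseteq I}\wh g(S)\chi_S$, where $\chi_S(x)=\prod_{i\in S}x_i$. We use Parseval's identity $\E g^2=\sum_S\wh g(S)^2$ and the convolution identity $\wh{fg}(S)=\sum_R\wh f(R)\wh g(S\sd R)$. The \emph{noise stability} of $g$ is
\[
\Stab_\rho(g)=\sum_{S\subseteq I}\rho^{|S|}\,\wh g(S)^2.
\]
The hypercontractive inequality (\cite{Bon70}; see \cite[Chapter 9]{OD14}) states that for every real-valued $g$ and every $\rho\in[0,1]$,
\begin{equation}\label{eq:hc}
\Stab_\rho(g)\le\big(\E|g|^{1+\rho}\big)^{2/(1+\rho)}.
\end{equation}

\subsection{Total variation distance}

Let $P,Q$ be distributions on a finite set, with $Q$ positive everywhere. The probabilities they give to any event differ by at most $\|P-Q\|_{tvd}=\frac12\E_Q|P/Q-1|$. By Cauchy--Schwarz,
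\begin{equation}\label{eq:tvd}
\E_Q\big[(P/Q)^2\big]=1+\E_Q\big[(P/Q-1)^2\big]\ge1+4\|P-Q\|_{tvd}^2.
\end{equation}

\subsection{Random matchings}

Let $i_M(S)$ be the number of edges of $M$ with both endpoints in $S$.

\begin{lemma}\label{lm:matching}
Let $M$ be a uniform $m$-edge matching on $[n]$, where $m\le n/100$. If $|S|=2k$ and $r>0$, then
\[
\E_M\,r^{\,k-i_M(S)}\le\Big(r+\frac k{12n}\Big)^k.
\]
\end{lemma}

\begin{proof}
The number of $j$-edge matchings inside $S$ is $\binom kj\prod_{l=0}^{j-1}(2k-2l-1)\le\binom kj(2k)^j$. For $j\le m$, each of them is contained in $M$ with probability
\[
\prod_{l=0}^{j-1}\frac{m-l}{\binom{n-2l}2}\le\Big(\frac{2m}{(n-2m)^2}\Big)^j\le\Big(\frac1{24n}\Big)^j,
\]
and for $j>m$ none is. So $\Pr[i_M(S)=j]\le\binom kj\big(\frac k{12n}\big)^j$. Multiply by $r^{k-j}$ and sum over $0\le j\le k$.
\end{proof}

\section{The basic setup, the potential and its properties}\label{sec:setup}

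\subsection{The basic setup}

Call a protocol \emph{smooth} if each player posts each string in $\{0,1\}^s$ with probability at least $4^{-s}$, whatever that player sees. To make a protocol smooth, let each player, with probability $2^{-s}$, post a uniform string in place of the intended message. This changes each acceptance probability by at most $T2^{-s}$, and hence the advantage by at most $2T\cdot 2^{-s}$. From now on we fix parameters as in Theorem~\ref{thm:comm} and a smooth protocol.

Fix $\pi_{t-1}$ and $M_t$. Let $\kappa(\sigma\mid y)$ be the probability that player $t$ posts $\sigma$ on labels $y$. In the \NO\ case $y_t$ is uniform given $(\pi_{t-1},M_t)$, so $\sigma_t$ has conditional law $p(\sigma)=\E_y\kappa(\sigma\mid y)\ge4^{-s}$. Put $f_\sigma(y)=\kappa(\sigma\mid y)/p(\sigma)$. For all $\sigma$ and $y$,
\begin{equation}\label{eq:f}
0\le f_\sigma(y)\le e^{2s},\qquad \E_{y'}f_\sigma(y')=1,\qquad \E_{\sigma'\sim p}f_{\sigma'}(y)=1.
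\end{equation}
These are the only facts about messages that we use. The notation suppresses the dependence of $p$ and $f_\sigma$ on $(\pi_{t-1},M_t)$.

Define functions $h_t:\cube^n\to\mathbb R$, each determined by $\pi_t$, by
\[
h_0(x)=1,\qquad h_t(x)=h_{t-1}(x)\,f_{\sigma_t}(M_tx).
\]
Let $P_t$ and $Q_t$ be the laws of $\pi_t$ in the \YES\ and \NO\ cases. Round $t$ multiplies the probability of a transcript by $\Pr[M_t]\,\kappa(\sigma_t\mid M_tx)$ in the \YES\ case given $X=x$, and by $\Pr[M_t]\,p(\sigma_t)$ in the \NO\ case. So $h_t(x)$ is the ratio of these two transcript probabilities. Averaging over $x$ gives
\begin{equation}\label{eq:lr}
\wh{h_t}(\emptyset)=P_t(\pi_t)/Q_t(\pi_t).
\end{equation}

\subsection{The potential and its properties}

Since $h_t(-x)=h_t(x)$, the Fourier coefficients of $h_t$ vanish on sets of odd size.

\begin{definition}
For $\rho\in[0,1]$, let
\[
W_t(\rho)=\E_{\pi_t\sim Q_t}\Stab_{\sqrt\rho}(h_t)=\sum_{0\le k\le n/2}B_{t,k}\,\rho^k,
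\qquad\text{where}\quad
B_{t,k}=\E_{\pi_t\sim Q_t}\sum_{|S|=2k}\wh{h_t}(S)^2.
\]
\end{definition}

The polynomial $W_t$ has nonnegative coefficients, so it is nondecreasing on $[0,1]$. At the two ends of the interval we have the following bounds.

\begin{lemma}\label{lm:ends}
\textup{(a)} $W_t(0)\ge1+4\|P_t-Q_t\|_{tvd}^2$ for $t\ge0$.\quad
\textup{(b)} $W_t(1)\le e^{2s}\,W_{t-1}(1)$ for $t\ge1$.
\end{lemma}

\begin{proof}
Part (a) combines \eqref{eq:tvd} and \eqref{eq:lr}. For (b), Parseval's identity gives $W_t(1)=\E_{Q_t}\E_xh_t(x)^2$, and \eqref{eq:f} gives $\E_{\sigma\sim p}f_\sigma(y)^2\le e^{2s}$ for every $y$.
\end{proof}

\section{Overview of the analysis}\label{sec:overview}

This section is motivation only. Suppose that the first player simply posts $s$ of the labels, and ignore smoothing. Then $h_1$ is a product of $s$ factors $1\pm x_ux_v$ over disjoint edges, and $W_1(\rho)=(1+\rho)^s\le e^{s\rho}$. We will prove that $W_t(\rho)\le e^{d_t\rho}$ for all $\rho\in[1/n,1]$, where $d_t=2s\cdot16^t$. In this sense $t$ players know no more than a single player who posts about $d_t$ labels. The case $\rho=1/n$ then shows that $W_T(0)$ is close to $1$.

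The obstacle to an $\ell_2$ argument is that each coefficient of $h_t$ is a sum of many products, and squaring it creates cross terms. We never expand this square. Multiplication by $f_\sigma(M_tx)$ only mixes coefficients whose index sets differ by edges of $M_t$. We collect each such family of coefficients into one function $g$ of the labels, and apply \eqref{eq:hc} directly to the product $f_\sigma g$.

The effect of a round is then to replace the weight $\rho^k$ of a set $S$ of size $2k$ by $(4\rho+\frac k{12n})^k$, and to multiply the total by $e^{4s\rho}$. The factor $4$ in $4\rho$ pays for edges with one endpoint in $S$. The term $\frac k{12n}$ pays for edges inside $S$. The factor $e^{4s\rho}$ pays for the new message.

\section{Proof of the communication bound (Theorem~\ref{thm:comm})}\label{sec:proof}

The following lemma is proved in Section~\ref{sec:step}.

\begin{lemma}\label{lm:step}
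For $1\le t\le T$ and $\rho\in(0,1]$,
\[
W_t(\rho)\le e^{4s\rho}\sum_{0\le k\le n/2}B_{t-1,k}\Big(4\rho+\frac k{12n}\Big)^k.
\]
\end{lemma}

\subsection{Evolution of the potential}

\begin{lemma}\label{lm:growth}
Let $d_t=2s\cdot16^t$. Then $W_t(\rho)\le e^{d_t\rho}$ for all $0\le t\le T$ and $\rho\in[1/n,1]$.
\end{lemma}

\begin{proof}
We use induction on $t$, starting from $W_0=1$. Let $t\ge1$ and write $d=d_{t-1}$, so that $2s\le d\le n$. If $\rho>1/8$, then Lemma~\ref{lm:ends}(b) gives
\[
W_t(\rho)\le W_t(1)\le e^{2s+d}\le e^{2d}\le e^{16d\rho}.
\]

Now let $1/n\le\rho\le1/8$. Apply $(a+b)^k\le(2a)^k+(2b)^k$ to the terms with $k\ge1$ in Lemma~\ref{lm:step}:
\begin{equation}\label{eq:rec}
W_t(\rho)\le e^{2d\rho}\Big(W_{t-1}(8\rho)+\sum_{1\le k\le n/2}6^{-k}\,B_{t-1,k}\,(k/n)^k\Big).
\end{equation}
The number $B_{t-1,k}(k/n)^k$ is one term of $W_{t-1}(k/n)$, whose constant term is at least $1$ by Lemma~\ref{lm:ends}(a). The induction hypothesis therefore gives
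\[
B_{t-1,k}\,(k/n)^k\le e^{dk/n}-1\le\frac dn\,(e^k-1),
\]
where the last step uses convexity and $d/n\le1$. So the sum in \eqref{eq:rec} is at most $\frac dn\sum_{k\ge1}(e/6)^k\le\frac dn\le d\rho$. Using the induction hypothesis once more,
\[
W_t(\rho)\le e^{2d\rho}\big(e^{8d\rho}+d\rho\big)\le e^{11d\rho}\le e^{d_t\rho}.\qedhere
\]
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
Recall that $d_T\le n$. For a smooth protocol, Lemmas~\ref{lm:ends}(a) and~\ref{lm:growth} give
\[
4\|P_T-Q_T\|_{tvd}^2\le W_T(0)-1\le W_T(1/n)-1\le e^{d_T/n}-1\le\frac{2d_T}n=\frac{4\cdot16^Ts}n.
\]
Its advantage is therefore at most $4^T\sqrt{s/n}$. Making an arbitrary protocol smooth costs at most $2T\cdot2^{-s}$.
\end{proof}

\section{Proof of the one-step lemma (Lemma~\ref{lm:step})}\label{sec:step}

Fix $\pi_{t-1}$ and $M=M_t$, and write $h=h_{t-1}$. The functions $f_\sigma$ on $\cube^M$ satisfy \eqref{eq:f}, and $\E_\sigma$ denotes expectation over $\sigma\sim p$.

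\subsection{Multiplying by a message}

When $g$ is a character, the next lemma is essentially the shifted form of hypercontractivity used in~\cite{KK19}. Averaging over $\sigma$ is what allows an arbitrary $g$.

\begin{lemma}\label{lm:message}
For every $g:\cube^M\to\mathbb R$ and $\rho\in[0,1]$,
\[
\E_\sigma\Stab_\rho(f_\sigma g)\le e^{4s\rho}\,\E_yg(y)^2.
\]
\end{lemma}

\begin{proof}
Let $q=1+\rho\in[1,2]$. For each $\sigma$,
\[
\Stab_\rho(f_\sigma g)\le\big(\E_y\,f_\sigma^{\,q}|g|^q\big)^{2/q}
\le e^{4s\rho}\big(\E_y\,f_\sigma|g|^q\big)^{2/q}
\le e^{4s\rho}\,\E_y\,f_\sigma g^2.
\]
The first step is \eqref{eq:hc}. The second uses $f_\sigma^{\,\rho}\le e^{2s\rho}$. The third is Jensen's inequality for the probability density $f_\sigma$. Now average over $\sigma$ and use $\E_\sigma f_\sigma(y)=1$.
\end{proof}

\subsection{From edge labels to vertices}

\begin{lemma}\label{lm:fixed}
Let $h_\sigma(x)=h(x)f_\sigma(Mx)$. For every $\lambda\in(0,1]$,
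\[
\E_\sigma\Stab_\lambda(h_\sigma)\le e^{4s\lambda^2}\sum_{S\subseteq[n]}\wh h(S)^2\,(2\lambda)^{|S|-2i_M(S)}.
\]
\end{lemma}

\begin{proof}
For $w\subseteq M$, let $V(w)$ be the set of endpoints of the edges in $w$. Because $M$ is a matching, $\chi_w(Mx)=\chi_{V(w)}(x)$ and $V(w\sd w')=V(w)\sd V(w')$. For $U\subseteq[n]$, define $g_U:\cube^M\to\mathbb R$ by its Fourier coefficients
\[
\wh{g_U}(w)=\wh h(U\sd V(w)).
\]
This function does not depend on $\sigma$. By the convolution identity,
\begin{equation}\label{eq:conv}
\wh{h_\sigma}(U\sd V(w))=\sum_{w'\subseteq M}\wh{f_\sigma}(w')\,\wh h\big(U\sd V(w\sd w')\big)=\wh{f_\sigma g_U}(w).
\end{equation}

Let $\mathcal U$ be the family of sets $U\subseteq[n]$ with $i_M(U)=0$. Every $S\subseteq[n]$ is the disjoint union of some $U\in\mathcal U$ and $V(w)$, where $w$ consists of the edges inside $S$. For this pair $|S|=|U|+2|w|$. Including all other pairs $(U,w)$ only adds nonnegative terms, so \eqref{eq:conv} gives
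\[
\Stab_\lambda(h_\sigma)\le\sum_{U\in\mathcal U}\sum_{w\subseteq M}\lambda^{|U|+2|w|}\,\wh{h_\sigma}(U\sd V(w))^2
=\sum_{U\in\mathcal U}\lambda^{|U|}\Stab_{\lambda^2}(f_\sigma g_U).
\]
By Lemma~\ref{lm:message} and Parseval's identity,
\[
\E_\sigma\Stab_\lambda(h_\sigma)\le e^{4s\lambda^2}\sum_{U\in\mathcal U}\sum_{w\subseteq M}\lambda^{|U|}\,\wh h(U\sd V(w))^2.
\]

It remains to bound the coefficient of $\wh h(S)^2$ in this double sum. The set $U=S\sd V(w)$ lies in $\mathcal U$ exactly when $w$ contains every edge inside $S$ and no edge disjoint from $S$. The edges with one endpoint in $S$ may be chosen freely, and there are at most $|S|-2i_M(S)$ of them. Choosing such an edge swaps one of its endpoints for the other, so every choice has $|U|=|S|-2i_M(S)$. The coefficient is therefore at most $(2\lambda)^{|S|-2i_M(S)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:step}]
Apply Lemma~\ref{lm:fixed} with $\lambda=\sqrt\rho$. Only sets of even size contribute, and a set $S$ of size $2k$ has weight $(4\rho)^{k-i_M(S)}$. The matching $M_t$ is independent of $\pi_{t-1}$, and hence of $h$. By Lemma~\ref{lm:matching}, the average of this weight over $M_t$ is at most $(4\rho+\frac k{12n})^k$. Averaging over $\pi_{t-1}\sim Q_{t-1}$ gives the lemma.
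\end{proof}

\end{document}
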